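\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Intervals of constant sign for cusp forms]
{Intervals of constant sign for sums of Fourier coefficients of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S(x)$ be the sum up to $x$ of the normalized Fourier
coefficients of a cusp form. We show that the longest subinterval of
$[X,2X]$ on which $S(x)$ does not change sign has length of exact
order $\sqrt X$, and that almost no interval of length $o(\sqrt X)$
contains a sign change. This holds unconditionally for holomorphic
forms of even weight, for Hecke--Maass forms of level one, and for
forms of half-integral weight in the Kohnen space. The Ramanujan
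conjecture is not needed. The main tool is a large values estimate for
sums $\sum c_ne(t\sqrt n)$ with arbitrary bounded coefficients, which
saves a power over the mean value theorem at the exponent $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(n)$ be the Fourier coefficients of a cusp form. We suppose that
they are real and normalized to have bounded mean square, as
Ramanujan's $\tau(n)n^{-11/2}$ are, and we put
\[
S(x)=\sum_{n\le x}a(n).
\]
The classical conjecture is that $S(x)\ll x^{1/4+\eps}$; for upper
bounds and omega results see Hafner and Ivi\'c \cite{hi}. Our subject
is the length of the intervals on which $S(x)$ keeps its sign.

This question was first studied for the error term $\Delta(x)$ in the
divisor problem. Tong \cite{tong} showed that $\Delta(x)$ changes sign
in $[X,X+C\sqrt X]$ for all large $X$, and Lau and Wu \cite{lw} proved
such a statement for holomorphic newforms. In the opposite direction,
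Heath-Brown and Tsang \cite{hbt} found many subintervals of $[X,2X]$
of length
\begin{equation}\label{hbt}
c\sqrt X(\log X)^{-5}
\end{equation}
on which $\Delta(x)$ has constant sign. Tsang and Zhai \cite{tz}
reached the same length for Weyl's law on Heisenberg manifolds.

The length (\ref{hbt}) comes from Jutila's bound \cite{jut} for the
mean square of $\Delta(x+h)-\Delta(x)$. A bound of this kind does not
by itself give the length $c\sqrt X$, because a mean square of order
$h$ still allows a jump of size $X^{1/4}$ in every interval of that
length. As far as we know, it has been an open question whether
$\sqrt X$ is the true order for cusp forms.

We answer the question for the following class. Call a real sequence
$a(n)$ {\it admissible} if there is a real sequence $b(n)$ with the
two properties below. First, $L(s)=\sum a(n)n^{-s}$ and
$L^*(s)=\sum b(n)n^{-s}$ continue to entire functions of finite order,
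and
\begin{equation}\label{fe}
L(s)=\gamma(s)L^*(1-s),\qquad
\gamma(s)=Q^{1-2s}\prod_{j=1}^2
\frac{\Gamma\left((1-s+\mu_j)/2\right)}{\Gamma\left((s+\mu_j)/2\right)},
\end{equation}
where $Q>0$, $\re\mu_j\ge0$, and $\mu=\mu_1+\mu_2$ is real. Secondly,
for some $p>2$, every $\eps>0$ and all large $x$,
\begin{equation}\label{mom}
\sum_{n\le x}\left(|a(n)|^p+|b(n)|^p\right)\ll x^{1+\eps},
\qquad \sum_{n\le x}b(n)^2\gg x.
\end{equation}
By Lemma \ref{ex} below, the normalized coefficients of the following
nonzero forms are admissible:
\begin{itemize}
\item[(a)] holomorphic cusp forms of even weight for $\Gamma_0(D)$
with real coefficients;
\item[(b)] Hecke--Maass cusp forms for $SL_2(\mathbb Z)$ with
$a(1)=1$;
\item[(c)] cusp forms of half-integral weight in the Kohnen plus space
for $\Gamma_0(4)$ with real coefficients.
\end{itemize}
In cases (b) and (c) the bound $a(n)\ll n^\eps$ is not assumed.

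Our main result reads as follows.

\begin{Theorem}\label{th1}
Let $a(n)$ be admissible. There is a continuous distribution function
$G$, with $0<G(A)<1$ for all real $A$, which has the following
property. For every real $A$ and every $\eps>0$ there is $c>0$ such
that
\begin{align*}
\liminf_{X\to\infty}\frac1X\meas\Big\{x\le X:
\inf_{x\le y\le x+c\sqrt x}\frac{S(y)}{y^{1/4}}>A\Big\}&>1-G(A)-\eps,\\
\liminf_{X\to\infty}\frac1X\meas\Big\{x\le X:
\sup_{x\le y\le x+c\sqrt x}\frac{S(y)}{y^{1/4}}<A\Big\}&>G(A)-\eps.
\end{align*}
\end{Theorem}

Thus $G$ is the limiting distribution of $x^{-1/4}S(x)$. Distributions
of this type were introduced by Heath-Brown \cite{hb}, who
approximated the error term in mean by a trigonometric polynomial. We
need an approximation which is uniform on intervals. Put
$\phi=-\pi/4-\pi\mu/2$ and
\[
F(t)=\frac{2}{Q\sqrt t}\,S\Big(\Big(\frac{\pi Qt}2\Big)^2\Big),\qquad
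F_N(t)=\sum_{n\le N}\frac{b(n)}{n^{3/4}}\cos(2\pi t\sqrt n+\phi).
\]
If $x=(\pi Qt/2)^2$, then $x^{-1/4}S(x)=\alpha F(t)$ with
$\alpha=\sqrt{Q/2\pi}$.

\begin{Theorem}\label{th2}
Let $a(n)$ be admissible. There is $\delta>0$ such that, uniformly for
$1\le N\le T$, all but $O(TN^{-\delta})$ integers $j\in[T,2T]$ satisfy
\begin{equation}\label{good}
\sup_{j\le t\le j+1}|F(t)-F_N(t)|\le N^{-\delta}.
\end{equation}
\end{Theorem}

The condition $p>2$ cannot be relaxed here. The theta series of weight
$3/2$ with $L(s)=L(2s-1/2,\chi_{-4})$ satisfies (\ref{fe}), and
(\ref{mom}) with $p=2$. For this form $F(t)$ has jumps of a fixed size
along an arithmetic progression.

The next statement collects the consequences for sign changes and for
the classical conjecture.

\begin{Corollary}\label{cor}
Let $a(n)$ be admissible.
\begin{itemize}
\item[(i)] The longest subinterval of $[X,2X]$ on which $S$ does not
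take both signs has length $\asymp\sqrt X$ as $X\to\infty$.
\item[(ii)] If $0\le h(x)=o(\sqrt x)$, then $S$ is positive throughout
$[x,x+h(x)]$ or negative throughout it, for all $x$ outside a set of
density zero.
\item[(iii)] For every $\eps>0$ there is $\delta'>0$ such that
$|S(x)|\le x^{1/4+\eps}$ on the whole of $[j^2,(j+1)^2]$ for all but
$O(J^{1-\delta'})$ positive integers $j\le J$.
\end{itemize}
\end{Corollary}

Write $e(x)=e^{2\pi ix}$. Theorem \ref{th2} rests on the following
estimate, in which the coefficients have no arithmetic structure.

\begin{Theorem}\label{th3}
Let $1\le N\le T\le N^{4/3}$, $V>0$ and $|c_n|\le1$. Let $W$ be a set
of $R$ points in an interval of length $T$, any two of them at least
$1$ apart, such that
\[
\Big|\sum_{N<n\le2N}c_n\,e\big(t\sqrt{n/N}\big)\Big|\ge V
\quad\text{for all}\quad t\in W.
\]
Then, with an absolute implied constant,
\[
R\ll N^2V^{-2}+N^2T^{3/4}V^{-3}+N^{5/2}T^{3/2}V^{-5}.
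\]
\end{Theorem}

At $V=N^{3/4}$ the mean value theorem gives $R\ll TN^{-1/2}$, and
Theorem \ref{th3} saves a power of $N$ over this as soon as
$T\ge N^{1+\eps}$. For Dirichlet polynomials $\sum c_nn^{it}$ a saving
at this exponent was found by Guth and Maynard \cite{gm}, in the range
$T\ge N^{11/10+\eps}$. From their paper we take the idea of combining
Poisson summation with the additive energy of $W$, and the way of
bounding that energy by a third moment. For square roots the dual
phases are quadratic. This makes the argument short and lets it work
down to $T=N^{1+\eps}$, which is why any $p>2$ suffices in
(\ref{mom}).

Section \ref{seclem} contains the auxiliary results, and the
statements above are proved in Section \ref{secproof}. Except in
Theorem \ref{th3} and Lemmas \ref{sieve} and \ref{space}, implied
constants may depend on the sequences $a$ and $b$.

\section{Lemmas}\label{seclem}

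The first three lemmas record known facts.

\begin{Lemma}\label{ex}
The normalized coefficients of the forms {\rm(a)}, {\rm(b)}, {\rm(c)}
are admissible.
\end{Lemma}
\begin{proof}
For a holomorphic form of weight $\kappa$ and level $D$, Hecke's
functional equation is (\ref{fe}) with $Q=\sqrt D/\pi$ and
$\mu_{1,2}=(\kappa\mp1)/2$. Up to a constant factor, $b(n)$ are the
normalized coefficients of the image of the form under the Fricke
involution. They are real because $L(s)$ and $\gamma(s)$ are real for
real $s$. For a Maass form with eigenvalue $1/4+r^2$ we have
$Q=1/\pi$, $b(n)=\pm a(n)$, and $\mu_{1,2}=\pm ir$ or $1\pm ir$. The
lower bound in (\ref{mom}) always follows from the Rankin--Selberg
method.

The upper bound holds with $p=4$. In case (a) it follows from
Deligne's bound \cite{del}. In case (b) we have
$a(n)^2=\sum_{d\mid n}a(d^2)$, and
$\sum_{d\le x}a(d^2)^2\ll x^{1+\eps}$ by the Rankin--Selberg bound for
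the symmetric square lift of Gelbart and Jacquet \cite{gj}.

In case (c) we may assume that the form is a Hecke eigenform, with
Shimura lift $g$. By Kohnen \cite{koh}, $b(n)$ is a constant multiple
of $a(4n)$. The sequence $a$ is supported on the numbers $|d|m^2$,
where $d$ runs over the fundamental discriminants of one sign, and
$a(|d|m^2)\ll|a(|d|)|m^\eps$ by the Shimura correspondence and
\cite{del}. By Kohnen and Zagier \cite{kz}, $a(|d|)^2$ is a constant
multiple of $L(1/2,g\otimes\chi_d)$. Finally,
$\sum_{|d|\le x}L(1/2,g\otimes\chi_d)^2\ll x^{1+\eps}$ is a well known
consequence of Heath-Brown's quadratic large sieve \cite{hbq}.
\end{proof}

\begin{Lemma}\label{sieve}
Let $H_1,H_2\ge1$. Suppose that finitely many real numbers $x_j$ lie
in an interval of length $H_1$, and finitely many real numbers $\xi_i$
lie in an interval of length $H_2$. If no interval of length $1/H_1$
contains more than $C$ of the $\xi_i$, then for any complex $w_j$
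\[
\sum_i\Big|\sum_jw_je(x_j\xi_i)\Big|^2\ll
CH_1H_2\sum_{|x_j-x_k|\le1/H_2}|w_jw_k|.
\]
\end{Lemma}
\begin{proof}
Apply the double large sieve of Bombieri and Iwaniec
\cite[Lemma 2.4]{bi}, taking as the coefficient of $\xi_i$ the complex
conjugate of the inner sum.
\end{proof}

From now on $q$ denotes a squarefree positive integer.

\begin{Lemma}\label{kron}
For every $N$ the curve $\big(e(t\sqrt q)\big)_{q\le N}$, $t\ge0$, is
uniformly distributed in the corresponding torus.
\end{Lemma}
\begin{proof}
The numbers $\sqrt q$ are linearly independent over $\mathbb Q$
(Besicovitch \cite{bes}), so the Kronecker--Weyl theorem applies.
\end{proof}

\begin{Lemma}\label{space}
Let $1\le N\le T\le N^{4/3}$ and $y_n=\sqrt{n/N}$. An interval of
length $1/T$ contains $y_m-y_n$ for $O(N^2/T)$ pairs of distinct
integers $m,n\in(N,2N]$.
\end{Lemma}
\begin{proof}
Put $M=T/N$ and let $\xi$ be one of the differences in the interval.
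By symmetry we may take $\xi>0$, and then $1/(3N)\le\xi<1/2$. Every
pair which we count satisfies $y_m=y_n+\xi+O(1/T)$. On squaring we get
\[
m=n+g(n)+O(1/M),\qquad g(u)=2\xi\sqrt{Nu}+N\xi^2.
\]
So each $n$ belongs to $O(1)$ pairs, and it is enough to show that
$g(n)$ is within $O(1/M)$ of an integer for $O(N/M)$ values of $n$. On
$[N,2N]$ we have $g'\asymp\xi$ and $|g''|\asymp\xi/N$.

Let $\xi\le1/M$. Then $g$ comes close to $O(\xi N)$ integers, and each
of them accounts for $O(1/(\xi M))$ values of $n$. This gives
$O(N/M)$.

Let $\xi>1/M$. For $1\le h\le M$ van der Corput's second derivative
test \cite[Theorem 5.9]{tit} gives
\[
\sum_{N<n\le2N}e(hg(n))\ll(h\xi N)^{1/2}+\Big(\frac N{h\xi}\Big)^{1/2}
\ll(MN)^{1/2}.
\]
Majorizing by the Fej\'er kernel, we find that the number of $n$ in
question is $\ll N/M+(MN)^{1/2}$. This is $O(N/M)$ because $M^3\le N$.
\end{proof}

The next lemma is a smoothed Voronoi formula. We prove it because the
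usual truncated versions need pointwise bounds for $a(n)$. Put
$U(t)=\sqrt t\,F(t)$.

\begin{Lemma}\label{vor}
Let $\psi$ be a fixed smooth function with compact support. For
$t\ge1$ and $t^{-2}\le\eta\le1$ we have
\[
\frac1{\sqrt t}\int U(te^{\eta v})\psi(v)\,dv
=\sum_{n=1}^\infty\frac{b(n)}{n^{3/4}}J_n+O(t^{-1/4}),
\]
where, for every fixed $B\ge0$,
\begin{equation}\label{decay}
J_n=\int e^{\eta v/2}\cos(2\pi\sqrt n\,te^{\eta v}+\phi)\psi(v)\,dv
\ll(\sqrt n\,t\eta)^{-B}.
\end{equation}
\end{Lemma}
\begin{proof}
The bound (\ref{decay}) follows on integrating by parts. The function
$\Psi(z)=\int e^{zv}\psi(v)\,dv$ decays rapidly in vertical strips,
and by Mellin inversion
\[
\int U(te^{\eta v})\psi(v)\,dv=\frac1{2\pi i}\int_{(2)}
\frac2Q\Big(\frac{\pi Qt}2\Big)^{2s}L(s)\Psi(2\eta s)\frac{ds}s.
\]
By the Phragm\'en--Lindel\"of principle $L(s)$ grows polynomially in
vertical strips. We move the line to $\re s=-1/8$, passing a residue
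$O(1)$, and insert (\ref{fe}). On this line the reflection formula,
Stirling's formula and the duplication formula give
\[
\gamma(s)=\frac{Q^{1-2s}4^s}{\pi}\Gamma(1-s)^2
\prod_{j=1}^2\sin\frac{\pi(s+\mu_j)}2\cdot\big(1+O(|s|^{-1})\big)
\]
and
\[
\frac{\Gamma(1-s)^2}s=-2^{2s+1/2}\sqrt\pi\,\Gamma(\tfrac12-2s)
\big(1+O(|s|^{-1})\big).
\]
The product of the sines differs from $-\frac12\cos(\pi s+\pi\mu/2)$
by a constant. Hence
\[
\frac2Q\Big(\frac{\pi Q}2\Big)^{2s}\frac{\gamma(s)}s
=K(s)+O(|s|^{-3/4}),
\]
where
\[
K(s)=2(2\pi)^{2s-1/2}\Gamma(\tfrac12-2s)\cos(\pi s+\pi\mu/2).
\]
Since $L^*(1-s)$ converges absolutely on our line, the error term
contributes $O((t\eta)^{-1/4})=O(t^{1/4})$ to the integral.

Let $k(u)=\sqrt u\cos(2\pi u+\phi)$. For $|\re s|<1/4$ we have
$K(s)=2\int_0^\infty k(u)u^{-2s-1}du$. The function
$k_\eta(u)=\int k(ue^{\eta v})\psi(v)\,dv$ is $O(\sqrt u)$ at zero and
decays rapidly at infinity, and its transform is $K(s)\Psi(2\eta s)$.
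Integrating termwise, we conclude that the main term equals
$\sum b(n)n^{-1}k_\eta(t\sqrt n)=\sqrt t\sum b(n)n^{-3/4}J_n$.
\end{proof}

Following Heath-Brown \cite{hb}, we group the frequencies $\sqrt n$
according to the squarefree part of $n$. Let $z_q$ be independent
random variables, uniformly distributed on the unit circle, and put
\[
Y_q=\re\Big(e^{i\phi}\sum_{k=1}^\infty
\frac{b(qk^2)}{(qk^2)^{3/4}}z_q^k\Big),\qquad Y=\sum_qY_q.
\]
Since $\sum b(n)^2n^{-3/2}<\infty$, both series converge in mean
square. The $Y_q$ are independent with mean zero, so the second series
also converges almost surely.

\begin{Lemma}\label{rand}
For every real $A$ we have $\mathbb P(Y=A)=0$, $\mathbb P(Y>A)>0$ and
$\mathbb P(Y<A)>0$.
\end{Lemma}
\begin{proof}
Let $m_q=\mathbb E|Y_q|$. We claim that
\begin{equation}\label{div}
\sum_qm_q=\infty.
\end{equation}
Suppose not. Estimating a Fourier coefficient of $Y_q$ trivially, we
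have $|b(qk^2)|\le2m_q(qk^2)^{3/4}$. So the integers $n=qk^2\le x$
with $k\le x^{1/6}$ contribute $O(x^{11/12})$ to
$\sum_{n\le x}|b(n)|$. There are $O(x^{5/6})$ other integers, and by
Cauchy's inequality and (\ref{mom}) they contribute
$O(x^{11/12+\eps})$. H\"older's inequality now gives
\[
\sum_{n\le x}b(n)^2\le\Big(\sum_{n\le x}|b(n)|\Big)^{\frac{p-2}{p-1}}
\Big(\sum_{n\le x}|b(n)|^p\Big)^{\frac1{p-1}}=o(x),
\]
contrary to (\ref{mom}). This proves (\ref{div}).

Let $1-\theta_q=\max_u\mathbb P(Y_q=u)$, and let the maximum be
attained at $u_q$. Since $Y_q$ has mean zero,
\[
m_q\le2\,\mathbb E\big(|Y_q|1_{Y_q\ne u_q}\big)
\le2\big(\theta_q\,\mathbb EY_q^2\big)^{1/2}
\le\theta_q+\mathbb EY_q^2.
\]
Hence $\sum\theta_q=\infty$ by (\ref{div}). By a theorem of L\'evy
\cite{levy}, the sum of an almost surely convergent series of
independent variables has no atoms when this condition holds.

If $m_q>0$, then $\mathbb P(Y_q>m_q/4)>0$, because the positive part
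of $Y_q$ has mean $m_q/2$. By (\ref{div}) we can choose finitely many
such $q$ for which the sum of $m_q/4$ exceeds $A$. The sum of the
remaining $Y_q$ has mean zero, so it is nonnegative with positive
probability. Independence gives $\mathbb P(Y>A)>0$. The same argument
applies to $-Y$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2}, \ref{th3} and
Corollary \ref{cor}}\label{secproof}

We deduce Theorem \ref{th1} from Theorem \ref{th2}, and Theorem
\ref{th2} from Theorem \ref{th3}. The proof of Theorem \ref{th3} uses
only Lemmas \ref{sieve} and \ref{space}.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $G$ be the distribution function of $\alpha Y$. By Lemma
\ref{rand} it is continuous and takes values in $(0,1)$. The two
inequalities are proved in the same way, so we treat the first.

Put $A'=A/\alpha$ and choose $\rho>0$ with
$\mathbb P(Y>A'+4\rho)>1-G(A)-\eps/4$. Let $Y^{(N)}$ be the part of
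the series for $Y$ with $qk^2\le N$. It tends to $Y$ in mean square,
so for large $N$
\[
\mathbb P(Y^{(N)}>A'+3\rho)>1-G(A)-\eps/2.
\]
For such $N$ the function $Y^{(N)}$ is a nonconstant trigonometric
polynomial in the $z_q$, and its value at $z_q=e(t\sqrt q)$ is
$F_N(t)$. By Lemma \ref{kron} the set
\[
\mathcal A=\{t>0: F_N(t)>A'+3\rho\}
\]
has a density, and this density exceeds $1-G(A)-\eps/2$.

Let $\mathcal B$ be the set of $t\ge1$ for which (\ref{good}) fails
for $j=[t]$ or for $j=[t]+1$. By Theorem \ref{th2} its upper density
is $O(N^{-\delta})$. We fix $N$ so large that this upper density is
below $\eps/4$ and $N^{-\delta}<\rho$. Since $F_N'$ is bounded, there
is $\ell\in(0,1)$ such that $F_N$ varies by less than $\rho$ on every
interval of length $\ell$. Therefore
\[
F(u)>A'+\rho\quad\text{for}\quad t\le u\le t+\ell,\quad
t\in\mathcal A\setminus\mathcal B,\quad t\ge1.
\]
The substitution $x=(\pi Qt/2)^2$ preserves densities and at most
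doubles upper densities. It maps $[t,t+\ell]$ onto an interval which
contains $[x,x+c\sqrt x]$ with $c=\pi Q\ell$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We replace $F$ by a long trigonometric polynomial, and then show that
each dyadic block of this polynomial is small on most unit intervals.

By H\"older's inequality we may assume $2<p\le3$. We may also assume
that $N$, and with it $T$, is large. Put
\[
\lambda=\frac{p-2}{20},\quad \rho=\frac\lambda{100},\quad
\delta_1=\frac{(p-2)\rho}4,\quad \eta=T^{\lambda-2},\quad
N_1=T^{2-\lambda}.
\]
Fix a smooth $\psi\ge0$ with support in $[-1,1]$ and integral $1$.

By (\ref{mom}), the number of $n\ll T^2$ with
$|a(n)|>T^{1/2-2\lambda}$ is
\[
\ll T^{2+\eps-p(1/2-2\lambda)}\ll T^{1-\lambda}.
\]
We discard the $O(T^{1-\lambda})$ integers $j\in[T,2T]$ for which
$[j-1,j+2]$ contains $2\sqrt n/(\pi Q)$ for such an $n$. Let $j$ be
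one of the others, let $j\le t\le j+1$ and $|v|\le1$. The difference
$U(te^{\eta v})-U(t)$ involves $O(T^\lambda)$ coefficients $a(n)$, so
it is $O(T^{1/2-\lambda})$. For $n>N_1$ we have
$\sqrt n\,t\eta\ge n^{\lambda/4}$, so by (\ref{decay}) these terms of
Lemma \ref{vor} are negligible. Thus
\[
F(t)=\int e^{\eta v/2}F_{N_1}(te^{\eta v})\psi(v)\,dv+O(T^{-\lambda}).
\]
We have $te^{\eta v}-t\ll T^{\lambda-1}$, and $F_N$ and $F_N'$ are
$O(T^{4/5})$ because $N\le T$. Hence the same integral with $F_N$ in
place of $F_{N_1}$ equals $F_N(t)+O(T^{-\lambda})$. It follows that
\begin{equation}\label{red}
\sup_{j\le t\le j+1}|F(t)-F_N(t)|\ll T^{-\lambda}+
\sum_Z\max_{j-1\le t\le j+2}|D_Z(t)|,
\end{equation}
where $Z$ runs over the numbers $N,2N,4N,\dots$ below $N_1$ and
\[
D_Z(t)=\sum_{Z<n\le\min(2Z,N_1)}\frac{b(n)}{n^{3/4}}\,e(t\sqrt n).
\]

Write $D_Z=D^{(1)}+D^{(2)}$, where $D^{(1)}$ consists of the terms
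with $|b(n)|>Z^\rho$. We claim that each of the two parts exceeds
$Z^{-\delta_1}$ in modulus on only $O(TZ^{-\delta_1})$ of the
intervals $[i,i+1]\subset[T-1,2T+2]$, $i\in\mathbb Z$.

By (\ref{mom}), the sum of $b(n)^2$ over the terms of $D^{(1)}$ is
$\ll Z^{1+\eps-(p-2)\rho}\ll Z^{1-3\delta_1}$. Distinct frequencies
$\sqrt n$ differ by at least $1/(3\sqrt Z)>1/(2T)$. We apply Lemma
\ref{sieve} with $H_1=\sqrt Z$ and $H_2=2T$ at the points where the
maxima are attained, and get
\[
\sum_i\max_{i\le t\le i+1}|D^{(1)}(t)|^2\ll
\sqrt Z\,T\cdot Z^{-3/2}Z^{1-3\delta_1}=TZ^{-3\delta_1}.
\]
This gives the claim for $D^{(1)}$.

The coefficients of $Z^{3/4-\rho}D^{(2)}$ have modulus at most $1$. In
each exceptional interval $[i,i+1]$ choose a point $t_i$ with
$|D^{(2)}(t_i)|>Z^{-\delta_1}$. If we treat even and odd $i$
separately, the points $t_i\sqrt Z$ are at least $1$ apart. From
$Z\le T^{2-\lambda}$ we get $T\ge Z^{1/2+\lambda/4}$, so these points
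are covered by $O(TZ^{-1/2-\lambda/4})$ intervals of length
$Z^{1+\lambda/4}$. Put $\nu=\rho+\delta_1\le\lambda/80$. By Theorem
\ref{th3} with $V=Z^{3/4-\nu}$, each of these intervals contains
\[
\ll Z^{1/2+2\nu}+Z^{1/2+3\lambda/16+3\nu}+Z^{1/4+3\lambda/8+5\nu}
\ll Z^{1/2+3\lambda/16+3\nu}
\]
of the points. Their total number is therefore
$\ll TZ^{3\nu-\lambda/16}\le TZ^{-\lambda/40}$, which gives the claim
for $D^{(2)}$.

Summing over $Z$, we see that the right-hand side of (\ref{red}) is
$O(N^{-\delta_1})$ for all but $O(TN^{-\delta_1})$ integers $j$. The
integers discarded at the start also number $O(TN^{-\delta_1})$. The
theorem follows with $\delta=\delta_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We first bound the additive energy
\[
E=\#\{(t_1,t_2,t_3,t_4)\in W^4:|t_1+t_2-t_3-t_4|\le1\}
\]
in terms of $R$, and then bound $R$ in terms of $E$.

Put $y_n=\sqrt{n/N}$, $D(t)=\sum_{N<n\le2N}c_ne(ty_n)$ and $M=T/N$.
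Suppose that points $\xi_i$ lie in an interval of length $1$, with
$O(1)$ of them in any interval of length $1/T$, and that $|w_t|\le1$.
Lemma \ref{sieve}, applied to the frequencies $t$ and to the
frequencies $t_1+t_2$, gives
\begin{equation}\label{ls}
\sum_i\Big|\sum_{t\in W}w_te(t\xi_i)\Big|^2\ll TR,\qquad
\sum_i\Big|\sum_{t\in W}w_te(t\xi_i)\Big|^4\ll TE.
\end{equation}

The frequencies of $D$ lie in $[1,2]$, so $D$ is unchanged by
convolution with a suitable fixed Schwartz function. By Cauchy's
inequality,
\[
V^2\ll\int|D(u_0+u)|^2\frac{du}{1+u^2}
\]
whenever $u_0$ is within $1$ of a point of $W$. A triple
$(t_1,t_2,t_3)$ extends to at most three of the quadruples counted by
$E$. With $P(\xi)=\sum_{t\in W}e(t\xi)$ we obtain
\[
EV^2\ll\sup_u\sum_{t_1,t_2,t_3\in W}|D(t_1+t_2-t_3+u)|^2
\le\sum_{N<m,n\le2N}|P(y_m-y_n)|^3.
\]
The terms with $m=n$ give $O(NR^3)$. For the others, divide
$[-1/2,1/2]$ into $\lceil T\rceil$ equal intervals and let $\xi_i$
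maximize $|P|$ on the $i$th one. By Lemma \ref{space}, Cauchy's
inequality and (\ref{ls}), these terms give
\[
\ll\frac{N^2}T\sum_i|P(\xi_i)|^3\ll N^2(RE)^{1/2}.
\]
Consequently
\begin{equation}\label{energy}
E\ll NR^3V^{-2}+N^4RV^{-4}.
\end{equation}

Now choose $\epsilon_t$ of modulus $1$ with $\epsilon_tD(t)=|D(t)|$,
and put $C(y)=\sum_{t\in W}\epsilon_te(ty)$. Then
$RV\le\sum_{N<n\le2N}|C(y_n)|$. Fix a smooth $w\ge0$ with support in
$[1/2,2]$ which equals $1$ on $[1,\sqrt2]$, and let $w_1(y)=2yw(y)$.
Cauchy's inequality and Poisson summation in $n$ give
\begin{equation}\label{hm}
R^2V^2\ll N\sum_{n\ge1}w(y_n)|C(y_n)|^2=N^2\sum_{m\in\mathbb Z}I_m,
\end{equation}
where
\[
I_m=\sum_{t,t'\in W}\epsilon_t\overline{\epsilon_{t'}}
\int w_1(y)\,e\big((t-t')y-mNy^2\big)\,dy.
\]
Since $W$ is $1$-separated, $I_0\ll R$. If $|m|>2M$, the derivative of
the phase has modulus at least $|m|N/2$ on the support of $w_1$. Two
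integrations by parts give $I_m\ll R^2(mN)^{-2}$, and since
$R\le T+1$, these terms also add up to $O(R)$.

Let $1\le|m|\le2M$. Writing $w_1(y)=\int\widehat w_1(u)e(uy)\,du$, we
have Fresnel's identity
\[
\int w_1(y)\,e(\tau y-mNy^2)\,dy=(2imN)^{-1/2}
\int\widehat w_1(u)\,e\Big(\frac{(\tau+u)^2}{4mN}\Big)du.
\]
We take $\tau=t-t'$. The only term of $(t-t'+u)^2$ which involves both
$t$ and $t'$ is $-2tt'$. Hence
\[
I_m\ll(|m|N)^{-1/2}\sup_{|w_t|\le1}\sum_{t'\in W}
\Big|\sum_{t\in W}w_t\,e\Big(-\frac{tt'}{2mN}\Big)\Big|.
\]
The points $-t'/(2mN)$ are at least $1/(4T)$ apart, and they are
covered by $O(M/|m|)$ intervals of length $1$. By H\"older's
inequality and (\ref{ls}),
\[
I_m\ll(|m|N)^{-1/2}R^{3/4}\Big(\frac{MTE}{|m|}\Big)^{1/4}.
\]
The sum of these bounds over $1\le|m|\le2M$ is
$O(N^{-1}T^{3/4}R^{3/4}E^{1/4})$. We insert this in (\ref{hm}) and use
(\ref{energy}). The result is
\[
R^2V^2\ll N^2R+N^2T^{3/4}RV^{-1}+N^{5/4}T^{3/4}R^{3/2}V^{-1/2}.
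\]
The three terms on the right lead to the three terms in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $A=0$ the two sets in Theorem \ref{th1} are disjoint, so their
union has lower density above $1-2\eps$. This proves (ii) and the
lower bound in (i).

For the upper bound in (i) we use a nonnegative kernel, as in
\cite{hbt}. Choose $n_0$ with $b(n_0)\ne0$, and a smooth $w\ge0$ with
support in $[-1,1]$ and integral $1$. We apply Lemma \ref{vor} with
$\eta=1/t$ and
\[
\psi(v)=H^{-1}w(v/H)\big(1+\cos(2\pi v\sqrt{n_0})\big),
\]
where $H$ is a large constant. By (\ref{decay}), $J_n\ll_H1/n$
uniformly in $t$. For fixed $n$ and $t\to\infty$,
\[
J_n=\int\cos\big(2\pi\sqrt n(t+v)+\phi\big)\psi(v)\,dv+o(1).
\]
The last integral is $\frac12\cos(2\pi t\sqrt{n_0}+\phi)+O(H^{-2})$
for $n=n_0$, and $O(H^{-2}n^{-1})$ for $n\ne n_0$. Hence
\[
\frac1{\sqrt t}\int U(te^{v/t})\psi(v)\,dv=
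\frac{b(n_0)}{2n_0^{3/4}}\cos(2\pi t\sqrt{n_0}+\phi)+O(H^{-2})+o(1).
\]
If $H$ is large enough, the right-hand side takes both signs on every
sufficiently distant unit interval. Since $\psi\ge0$, the function $U$
takes both signs on every sufficiently distant interval of length
$2H+2$. This means that $S$ takes both signs on $[x,x+C\sqrt x]$ for
some constant $C$ and all large $x$.

For (iii) let $\eps<1$ and take $N=T^\eps$ in Theorem \ref{th2}. By
(\ref{mom}) we have $F_N(t)\ll T^{\eps/2}$. So $F(t)\ll T^{\eps/2}$ on
all but $O(T^{1-\eps\delta})$ of the unit intervals in $[T,2T]$. Each
exceptional interval meets $O(1)$ of the intervals $[j^2,(j+1)^2]$
after the substitution $x=(\pi Qt/2)^2$. Summing over dyadic $T$
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bes}{\sc A.S. Besicovitch}, {\it On the linear independence
of fractional powers of integers}, J. London Math. Soc., {\bf 15}
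(1940), 3--6.

\bibitem{bi}{\sc E. Bombieri and H. Iwaniec}, {\it On the order of
$\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4),
{\bf 13} (1986), 449--472.

\bibitem{del}{\sc P. Deligne}, {\it La conjecture de Weil. I}, Publ.
Math. IH\'ES, {\bf 43} (1974), 273--307.

\bibitem{gj}{\sc S. Gelbart and H. Jacquet}, {\it A relation between
automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole
Norm. Sup. (4), {\bf 11} (1978), 471--542.

\bibitem{gm}{\sc L. Guth and J. Maynard}, {\it New large value
estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{hi}{\sc J.L. Hafner and A. Ivi\'c}, {\it On sums of Fourier
coefficients of cusp forms}, Enseign. Math. (2), {\bf 35} (1989),
375--382.

\bibitem{hb}{\sc D.R. Heath-Brown}, {\it The distribution and moments
of the error term in the Dirichlet divisor problem}, Acta Arith.,
{\bf 60} (1992), 389--415.

\bibitem{hbq}{\sc D.R. Heath-Brown}, {\it A mean value estimate for
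real character sums}, Acta Arith., {\bf 72} (1995), 235--275.

\bibitem{hbt}{\sc D.R. Heath-Brown and K. Tsang}, {\it Sign changes of
$E(T)$, $\Delta(x)$, and $P(x)$}, J. Number Theory, {\bf 49} (1994),
73--83.

\bibitem{jut}{\sc M. Jutila}, {\it On the divisor problem for short
intervals}, Ann. Univ. Turku. Ser. A I, {\bf 186} (1984), 23--30.

\bibitem{koh}{\sc W. Kohnen}, {\it Modular forms of half-integral
weight on $\Gamma_0(4)$}, Math. Ann., {\bf 248} (1980), 249--266.

\bibitem{kz}{\sc W. Kohnen and D. Zagier}, {\it Values of $L$-series
of modular forms at the center of the critical strip}, Invent. Math.,
{\bf 64} (1981), 175--198.

\bibitem{lw}{\sc Y.-K. Lau and J. Wu}, {\it The number of Hecke
eigenvalues of same signs}, Math. Z., {\bf 263} (2009), 959--970.

\bibitem{levy}{\sc P. L\'evy}, {\it Sur les s\'eries dont les termes
sont des variables \'eventuelles ind\'ependantes}, Studia Math.,
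{\bf 3} (1931), 119--155.

\bibitem{tit}{\sc E.C. Titchmarsh}, {\it The theory of the Riemann
zeta-function}, 2nd ed., revised by D.R. Heath-Brown, Oxford
University Press, 1986.

\bibitem{tong}{\sc K.-C. Tong}, {\it On divisor problems I}, Acta
Math. Sinica, {\bf 5} (1955), 313--324.

\bibitem{tz}{\sc K.-M. Tsang and W. Zhai}, {\it Sign changes of the
error term in Weyl's law for Heisenberg manifolds}, Trans. Amer. Math.
Soc., {\bf 364} (2012), 2647--2666.

\end{thebibliography}
\end{document}
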